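\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\ensuremath{\mathbf{E}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of the constructive LLL on permutations]{A short proof of the constructive Lov\'{a}sz Local Lemma on permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Swapping Algorithm of Harris \& Srinivasan makes the Lov\'{a}sz Local Lemma (LLL) constructive for random permutations. Their main theorem says that, under the LLL criterion with weights $\mu$, each bad-event $B$ is resampled at most $\mu(B)$ times in expectation, no matter how the algorithm chooses among the true bad-events. The original proof and its later simplifications all encode the history of the algorithm in a witness structure, bound the probability of each witness, and sum over witnesses.

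We give a short, self-contained proof with no witnesses. It builds a potential function by adding the bad-events one at a time, and each addition costs one geometric series. The same induction handles the Shearer and cluster-expansion criteria and bounds the output distribution.
\end{abstract}

\maketitle

\section{Introduction}
The resampling algorithm of Moser \& Tardos \cite{moser-tardos} made the Lov\'{a}sz Local Lemma (LLL) constructive for independent variables. Several well-known uses of the LLL, beginning with the Latin transversals of Erd\H{o}s \& Spencer \cite{erdos-spencer}, involve random permutations instead. For these, Harris \& Srinivasan \cite{hs} introduced the \emph{Swapping Algorithm} and showed that it obeys the same bound as the Moser-Tardos algorithm. Their proof is long, because a swap can disturb entries that have nothing to do with the event being resampled. We give a proof of their theorem which is about as long as the classical proof of the existential LLL \cite{erdos-lovasz}, and which has the same shape.

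\subsection{The Lopsided Lov\'{a}sz Local Lemma and random permutations}
A \emph{state} is a tuple $\pi = (\pi_1, \dots, \pi_N)$, where $\pi_k$ is a permutation of $[n_k] = \{1, \dots, n_k\}$. Let $\Omega$ be the set of states. We write $P_\Omega$ and $\bE_\Omega$ for probability and expectation under the uniform distribution on $\Omega$.

A triple $(k,x,y)$ stands for the condition $\pi_k(x) = y$. Two triples \emph{conflict} if they have the same $k$ and agree in exactly one of the other two coordinates. An \emph{atomic event} $B$ is a nonempty set of triples, no two of which conflict; it is true when all its conditions hold. If $B$ has $r_k$ triples in permutation $k$, then
$$
P_\Omega(B) = \prod_{k} \frac{(n_k - r_k)!}{n_k!}.
$$
Two atomic events conflict if a triple of one conflicts with a triple of the other.

We are given a set $\mathcal B$ of atomic \emph{bad-events}, which is necessarily finite. Fix any reflexive and symmetric relation $\sim$ on $\mathcal B$ such that conflicting events are related. The basic choice in \cite{hs} is to relate two events when they use a common domain or range element of some permutation. The sparser ``lopsidependency'' relation of \cite[Section 6.1]{hs} is also allowed. Our goal is the following result; the algorithm itself is recalled in Section~\ref{sec:alg}.

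\begin{theorem}[{\cite[Theorem 6.1]{hs}}]
\label{thm:main}
Let $\mu: \mathcal B \rightarrow [0,\infty)$ satisfy
\begin{equation}
\label{eq:lll}
\mu(B) \geq P_\Omega(B) \prod_{C \sim B} (1 + \mu(C)) \qquad \text{for all $B \in \mathcal B$.}
\end{equation}
Then, for every rule for selecting bad-events, the Swapping Algorithm resamples each $B \in \mathcal B$ at most $\mu(B)$ times in expectation. In particular, it terminates with probability one.
\end{theorem}

\subsection{Comparison with other proofs}
In \cite{hs}, Theorem~\ref{thm:main} is deduced from a Witness Tree Lemma, whose proof tracks alternating paths in an evolving family of graphs. The frameworks of Achlioptas \& Iliopoulos \cite{achlioptas} and Harvey \& Vondr\'{a}k \cite{harvey} give simpler proofs of termination, but restrict the selection rule. Kolmogorov \cite{kolmogorov} identified \emph{commutativity} as the property that permits an arbitrary rule, and verified it for permutations; another verification is due to Harris \cite{harris-oblivious}. Iliopoulos \cite{iliopoulos} then proved the Witness Tree Lemma for commutative algorithms.

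The simplest proof known to us, and the closest to ours, is that of Harris, Iliopoulos \& Kolmogorov \cite{hik}, which builds on the matrix viewpoint of \cite{ais}. They give each bad-event a transition matrix, and require the matrices of unrelated events to commute. They then
\begin{enumerate}
\item extract a witness DAG for each resampling from the execution log, and check that these are distinct;
\item attach a matrix product to each DAG, and show that it is well-defined;
\item show, by induction on time, that this product bounds the probability that the DAG appears;
\item bound the total weight of all DAGs, by a further induction.
\end{enumerate}
To apply this to permutations, one also needs the commutativity of swapping.

We keep their matrices and remove all four steps. In their place is Lemma~\ref{lem:key}, a single induction on the number of bad-events, which mentions neither an execution log nor a selection rule. This lemma is the new ingredient; as far as we know, it is new even for the original Moser-Tardos algorithm. The pattern of the induction, in which one first deletes the neighbors of an event and then restores them one by one, is borrowed from the existential proofs of Erd\H{o}s \& Lov\'{a}sz \cite{erdos-lovasz} and Shearer \cite{shearer}.

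The facts we need about swapping are known. A resampling can be uniquely undone (\emph{atomicity} \cite{achlioptas}), it restores the uniform distribution (\emph{regeneration} \cite{harvey}), and unrelated resamplings commute \cite{kolmogorov}. We prove all three from scratch. The device we use, running a resampling backward, also appears in \cite{kolmogorov}.

\subsection{Outline}
Section~\ref{sec:alg} states the algorithm. Section~\ref{sec:undo} derives the facts about swapping, Section~\ref{sec:potential} constructs the potential, and Section~\ref{sec:main} finishes the proof of Theorem~\ref{thm:main}. These sections use no outside results. Section~\ref{sec:ext}, which is not needed for the theorem, recovers the stronger criteria, the bound on the output distribution, and the Witness Tree Lemma.

\section{The Swapping Algorithm}
\label{sec:alg}
The algorithm of \cite{hs} runs as follows.
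\begin{enumerate}
\item Draw a state $\pi^0$ uniformly from $\Omega$.
\item As long as some bad-event is true, select a true bad-event $B$ and \emph{resample} it.
\end{enumerate}
To resample $B$, we treat each permutation $\pi_k$ independently. Let $(k,x_1,y_1), \dots, (k,x_r,y_r)$ be the triples of $B$ in that permutation. For $i = 1, \dots, r$ in turn, draw a \emph{swap-mate} $z_i$ uniformly from $[n_k] - \{x_1, \dots, x_{i-1}\}$, and exchange the entries of $\pi_k$ in positions $x_i$ and $z_i$. Over all the permutations, there are exactly $1/P_\Omega(B)$ possible lists of swap-mates, and they are equally likely.

The selection rule may be randomized and may depend on the entire past, but it cannot see swap-mates that have not yet been drawn. We write $\pi^t$ for the state after $t$ resamplings; once the algorithm has terminated, the state stays fixed.

\begin{definition}[Resampling operators \cite{hik}]
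For an atomic event $B$ and a function $h: \Omega \rightarrow \mathbb R$, let $(A_B h)(\pi)$ be the expected value of $h$ after resampling $B$ from state $\pi$ if $B$ is true on $\pi$, and zero otherwise.
\end{definition}

Inequalities between functions are meant pointwise. The operator $A_B$ is linear and preserves inequalities. If $\one$ is the constant function, then $A_B \one$ is the indicator function of $B$.

\section{Undoing a resampling}
\label{sec:undo}
We write $(a \ b)$ for a transposition (the identity if $a = b$), and compose from right to left. For a triple $e = (k,x,y)$, let $U_e: \Omega \rightarrow \Omega$ be the map which makes $e$ hold by exchanging the entries of $\sigma_k$ in positions $x$ and $\sigma_k^{-1}(y)$. Equivalently, it replaces $\sigma_k$ by $(y \ \ \sigma_k(x)) \, \sigma_k$.

\begin{proposition}
\label{prop:commute}
If the triples $e, e'$ do not conflict, then $U_e U_{e'} = U_{e'} U_e$.
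\end{proposition}
\begin{proof}
This is clear if $e = e'$, or if they concern different permutations. Otherwise, dropping the index $k$, we have $e = (x,y)$ and $e' = (x',y')$ with $x \neq x'$ and $y \neq y'$. Applied to $\sigma$, either composition only rearranges the entries in the positions $R = \{x, x', \sigma^{-1}(y), \sigma^{-1}(y')\}$.

If $|R| = 4$, the two exchanges involve disjoint pairs of positions, so their order is irrelevant. Suppose $|R| \leq 3$. Neither map disturbs the other's triple once it holds, so both results send $x$ to $y$ and $x'$ to $y'$. Thus they are permutations which differ in at most one position, and so they are equal.
\end{proof}

For an atomic event $B$, we may therefore define $U_B$ to be the composition of the maps $U_e$ for $e \in B$, in any order. The next result says that resampling $B$ moves to a uniformly random preimage under $U_B$.

\begin{proposition}
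\label{prop:undo}
For every atomic event $B$, function $h$, and state $\pi$,
$$
(A_B h)(\pi) = P_\Omega(B) \sum_{\sigma: \ U_B \sigma = \pi} h(\sigma).
$$
\end{proposition}
\begin{proof}
Let $B$ be true on $\pi$, and let $\sigma$ be the result of resampling it with the list $z$ of swap-mates. We claim that $U_B \sigma = \pi$, and that $\sigma$ also determines $z$.

It suffices to check this in each permutation separately, so we drop the index $k$. Write $e_i = (x_i, y_i)$ and $t_i = (x_i \ z_i)$, and set $\sigma^{(i)} = \pi \, t_i t_{i+1} \cdots t_r$. Thus $\sigma^{(1)} = \sigma$ and $\sigma^{(r+1)} = \pi$. The transpositions $t_{i+1}, \dots, t_r$ fix $x_i$, so $\sigma^{(i)}(x_i) = \pi(z_i)$. Since $y_i = \pi(x_i)$,
$$
U_{e_i} \sigma^{(i)} = \bigl( \pi(x_i) \ \ \pi(z_i) \bigr) \, \pi \, t_i \cdots t_r = \pi \, t_i \, t_i \cdots t_r = \sigma^{(i+1)}.
$$
Hence $U_B \sigma = \pi$. Also, $\sigma$ determines every $\sigma^{(i)}$, and so it determines $z_i = \pi^{-1}(\sigma^{(i)}(x_i))$.

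The map $(\pi, z) \mapsto \sigma$ is therefore injective. There are $|\Omega| P_\Omega(B)$ choices for $\pi$ and $1/P_\Omega(B)$ choices for $z$, so it is a bijection onto $\Omega$. If $B$ is true on $\pi$, it follows that each preimage of $\pi$ under $U_B$ is reached with probability $P_\Omega(B)$. If $B$ is false on $\pi$, there are no preimages.
\end{proof}

\begin{corollary}
\label{cor:ops}
Let $B, C$ be atomic events.
\begin{enumerate}
\item[(a)] $\bE_\Omega[A_B h] = P_\Omega(B) \, \bE_\Omega[h]$ for every $h$.
\item[(b)] If $B, C$ do not conflict, then $A_B A_C = A_C A_B$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), sum Proposition~\ref{prop:undo} over $\pi$. For (b), note that $(A_B A_C h)(\pi)$ is $P_\Omega(B) P_\Omega(C)$ times the sum of $h$ over the preimages of $\pi$ under $U_B U_C$, and that $U_B U_C = U_C U_B$ by Proposition~\ref{prop:commute}.
\end{proof}

\section{Building a potential, one bad-event at a time}
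\label{sec:potential}

\begin{definition}[Potentials]
A \emph{potential} for a set $T \subseteq \mathcal B$ is a function $h: \Omega \rightarrow [0,\infty)$ such that $A_C h \leq h$ for all $C \in T$.
\end{definition}

In words, resampling an event of $T$ never increases $h$ in expectation. The function $\one$ is a potential for every $T$, and a convergent sum of potentials for $T$ is a potential for $T$. The key lemma bounds the cost of making a potential work for one more event.

\begin{lemma}
\label{lem:key}
Suppose (\ref{eq:lll}) holds. Let $h$ be a potential for $T$, and let $B \in \mathcal B - T$. Then there is a potential $g$ for $T$ such that
$$
A_B(h + g) \leq g \qquad \text{and} \qquad \bE_\Omega[g] \leq \mu(B) \, \bE_\Omega[h].
$$
In particular, $h + g$ is a potential for $T \cup \{B\}$, with mean at most $(1 + \mu(B)) \, \bE_\Omega[h]$.
\end{lemma}
\begin{proof}
We use induction on $|T|$. Let $f$ be any potential for $T$. If $C \in T$ and $C \not\sim B$, then Corollary~\ref{cor:ops}(b) gives
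$$
A_C (A_B f) = A_B (A_C f) \leq A_B f.
$$
So $A_B f$ is a potential for $\{C \in T : C \not\sim B\}$. Now put back the remaining events of $T$, if there are any, one at a time. Each step applies the last sentence of the lemma to a proper subset of $T$, as the induction hypothesis allows. We obtain a potential $f^* \geq A_B f$ for all of $T$. By Corollary~\ref{cor:ops}(a) and (\ref{eq:lll}), and since $B \sim B$ but $B \notin T$,
\begin{equation}
\label{eq:contract}
\bE_\Omega[f^*] \ \leq \ P_\Omega(B) \prod_{C \in T, \ C \sim B} (1 + \mu(C)) \cdot \bE_\Omega[f] \ \leq \ \frac{\mu(B)}{1 + \mu(B)} \, \bE_\Omega[f].
\end{equation}

Set $f_0 = h$ and $f_{j+1} = f_j^*$, and let $g = f_1 + f_2 + \cdots$. By (\ref{eq:contract}),
$$
\bE_\Omega[g] \leq \sum_{j \geq 1} \Bigl( \frac{\mu(B)}{1 + \mu(B)} \Bigr)^j \, \bE_\Omega[h] = \mu(B) \, \bE_\Omega[h].
$$
As $\Omega$ is finite, the series converges at every state, so $g$ is a potential for $T$. Finally,
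$$
A_B(h + g) = \sum_{j \geq 0} A_B f_j \leq \sum_{j \geq 0} f_{j+1} = g. \qedhere
$$
\end{proof}

\noindent \textbf{Expository remark:} When $T = \emptyset$ and $h = \one$, the proof gives $g = \sum_{j \geq 1} A_B^j \one$. This is exactly the expected running time, as a function of the starting state, when $B$ is the only bad-event. In general we sum the same series, but repair each term so that it also works for the neighbors of $B$. By commutativity, the other events need no repair.

\section{The constructive LLL for permutations}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $B \in \mathcal B$, and apply Lemma~\ref{lem:key} with $T = \mathcal B - \{B\}$ and $h = \one$. We get a function $g \geq 0$ with $\bE_\Omega[g] \leq \mu(B)$, such that
$$
A_C g \leq g \quad \text{for all $C \neq B$}, \qquad \qquad 1 + (A_B g)(\pi) \leq g(\pi) \quad \text{whenever $B$ is true on $\pi$.}
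$$
Let $R_t$ count the resamplings of $B$ in the first $t$ steps. Condition on the past and on the event selected at step $t+1$. Whichever event this is, the two inequalities show that $R_{t+1} + g(\pi^{t+1})$ has conditional expectation at most $R_t + g(\pi^t)$. The same holds trivially after termination. Hence
$$
\bE[R_t] \leq \bE[R_t + g(\pi^t)] \leq \bE[g(\pi^0)] \leq \mu(B).
$$
Letting $t \rightarrow \infty$ bounds the expected number of resamplings of $B$. Summing over the finite set $\mathcal B$ shows that the running time has finite expectation, so the algorithm terminates with probability one.
\end{proof}

\section{Extensions}
\label{sec:ext}
The results of this section are known; see \cite{hs, iliopoulos, hik}. We include them to show that the shorter proof gives up nothing.

\subsection{The Shearer and cluster-expansion criteria}
Write $N(B) = \{C \in \mathcal B : C \sim B\}$, and call a set of bad-events \emph{independent} if no two distinct members are related.

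\begin{theorem}
\label{thm:z}
Suppose $Z$ assigns a positive number to each subset of $\mathcal B$, and
\begin{equation}
\label{eq:z}
Z(T \cup \{B\}) \leq Z(T) - P_\Omega(B) \, Z(T - N(B)) \qquad \text{whenever $B \notin T$.}
\end{equation}
Then the expected number of resamplings of $B$ is at most $Z(\mathcal B - \{B\}) / Z(\mathcal B) - 1$.
\end{theorem}
\begin{proof}
Repeat the proof of Lemma~\ref{lem:key}, with $Z(T)/Z(T \cup \{B\}) - 1$ in place of $\mu(B)$ in the statement. The factors paid for putting back the neighbors of $B$ now telescope, so (\ref{eq:contract}) becomes $\bE_\Omega[f^*] \leq \rho \, \bE_\Omega[f]$, where
$$
\rho = P_\Omega(B) \frac{Z(T - N(B))}{Z(T)} \leq 1 - \frac{Z(T \cup \{B\})}{Z(T)} < 1.
$$
Thus $\sum_{j \geq 1} \rho^j \leq Z(T)/Z(T \cup \{B\}) - 1$, as needed. Section~\ref{sec:main} then applies without change.
\end{proof}

Shearer's criterion \cite{shearer} is that $Z(T) = \sum_I \prod_{C \in I} (-P_\Omega(C))$, summed over the independent sets $I \subseteq T$, is positive for every $T$. Splitting the sum according to whether $B \in I$ gives (\ref{eq:z}) with equality. The resulting bound is the one that Kolipaka \& Szegedy \cite{kolipaka} proved for the Moser-Tardos algorithm.

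For the cluster-expansion criterion \cite{bissacot, pegden}, let $Y(S) = \sum_I \prod_{C \in I} \mu(C)$, summed over the independent sets $I \subseteq S$. The criterion is that $\mu(B) \geq P_\Omega(B) Y(N(B))$ for all $B$. Following a calculation from \cite{harvey}, take $Z(T) = Y(\mathcal B - T)$, and note that $Y(S \cup S') \leq Y(S) Y(S')$. For $B \notin T$ and $S = \mathcal B - T$,
$$
Z(T) - Z(T \cup \{B\}) = \mu(B) \, Y(S - N(B)) \geq P_\Omega(B) \, Y(S \cup N(B)) = P_\Omega(B) \, Z(T - N(B)).
$$
So Theorem~\ref{thm:z} applies, and its bound is $Y(\{B\})/Y(\emptyset) - 1 = \mu(B)$. This is the form used in \cite{hs} to find a Latin transversal of an $n \times n$ matrix in which no entry occurs more than $(27/256) n$ times.

\subsection{The output distribution}
The following is the analogue for permutations of a bound of Haeupler, Saha \& Srinivasan \cite{haeupler}.

\begin{proposition}
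Suppose (\ref{eq:lll}) holds, and let $E$ be any atomic event. The probability that $E$ is true at some time during the Swapping Algorithm is at most $P_\Omega(E) \prod_C (1 + \mu(C))$, where $C$ ranges over the bad-events that conflict with $E$.
\end{proposition}
\begin{proof}
Let $h = A_E \one$ be the indicator of $E$. If $C$ does not conflict with $E$, then $A_C h = A_E A_C \one \leq h$. Adding the other bad-events by Lemma~\ref{lem:key} gives a potential $h' \geq h$ for $\mathcal B$, whose mean is at most the stated bound. Now $h'(\pi^t)$ is a nonnegative supermartingale which is at least $1$ whenever $E$ is true. Stop it at the first such time.
\end{proof}

\subsection{The Witness Tree Lemma}
We have not needed witness trees, but \cite{hs} also uses them to analyze a parallel algorithm. For completeness we derive their Witness Tree Lemma from Corollary~\ref{cor:ops}. The argument in this subsection is that of \cite{hik}, transcribed from DAGs to trees.

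Let $B_1, B_2, \dots$ be the resampled events, in order. The \emph{witness tree} of step $t$ starts as a root labeled $B_t$. For $s = t-1, \dots, 1$, if some node has a label related to $B_s$, we give a deepest such node a new child labeled $B_s$. A tree \emph{appears} if it is the witness tree of some step.

\begin{proposition}[{\cite[Lemma 3.1]{hs}}]
A tree whose nodes are labeled $C_1, \dots, C_m$ appears with probability at most $P_\Omega(C_1) \cdots P_\Omega(C_m)$.
\end{proposition}
\begin{proof}
A new node lies deeper than every existing node with a related label. So the labels at depth $d$ of a witness tree are distinct and form an independent set $I_d$. Call $L = (I_0, I_1, \dots)$ the \emph{profile} of the step. Put $h_L = \cdots A_{I_1} A_{I_0} \one$, where $A_I$ is the product of the commuting operators $A_C$ for $C \in I$. By Corollary~\ref{cor:ops}(a), $\bE_\Omega[h_L]$ is the product of the probabilities of the labels. It thus suffices to prove the following: from any starting state $\pi$ and under any rule, the probability that one of the first $t$ steps has profile $L$ is at most $h_L(\pi)$.

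We use induction on $t$. The claim is trivial if $t = 0$ or if no bad-event is true on $\pi$. Otherwise, condition on the first selected event $C$. If $L$ consists only of the root $C$, then $h_L(\pi) = 1$ and we are done. If not, $L$ can only be the profile of a later step. Let $L'$ be the profile of that step when the first resampling is omitted from the log. Unless $L$ is impossible, one of two cases holds.
\begin{enumerate}
\item $C$ is not a label of $L$. Then $C$ was not attached, so $L' = L$ and $C$ is unrelated to all its labels. Commuting $A_C$ past them and using $A_C \one \leq \one$ gives $A_C h_{L'} \leq h_L$.
\item $C$ is a label of $L$. Then $C$ was attached, since $C \sim C$. So $L'$ is $L$ without its deepest copy of $C$, and all other labels at that depth or deeper are unrelated to $C$. Commuting $A_C$ past these gives $A_C h_{L'} = h_L$.
\end{enumerate}
In both cases $L'$ is determined by $L$ and $C$. By the induction hypothesis, applied from the state after the first step, the probability in question is at most $(A_C h_{L'})(\pi) \leq h_L(\pi)$.
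\end{proof}

\section{Conclusion}
Permutations entered the proof of Theorem~\ref{thm:main} only through Corollary~\ref{cor:ops}. Sections~\ref{sec:potential} and \ref{sec:main} therefore apply to any resampling algorithm on a finite probability space whose operators have those two properties. For the Moser-Tardos algorithm with finitely-valued variables both properties are immediate, so these two sections also give a proof of the theorem of \cite{moser-tardos} in that setting. We have not revisited the parallel algorithm or the partial-resampling variant of \cite{hs}. It would be interesting to know whether they too can be analyzed without witnesses.

\end{document}
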